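\documentclass[prl,amssymb]{revtex4}
\usepackage{bm}
\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}

\title{Confinement profile and the sign of the electric field effect on
exciton line width.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when an electric field narrows the inhomogeneously broadened
line of a quantum well exciton, without using trial functions for the
confined motion. In a symmetric convex well with uniform alloy disorder, the
line narrows monotonically at all fields if the curvature of the confining
potential decreases away from the center. If the curvature increases, the
hole contribution broadens monotonically. These conditions are also
necessary if the effect is to hold for every strength of confinement, and
they extend to graded disorder. For the finite square well we obtain the
linear and quadratic field coefficients in closed form and prove that each
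disorder mechanism has exactly one critical width. For uncorrelated
interfaces the exact critical width is more than a quarter larger than its
variational estimate. A P\"oschl-Teller well has no critical width at all.
\end{abstract}
\maketitle

An exciton confined in a quantum well (QW) survives in a perpendicular
electric field that would ionize it in the bulk \cite{Miller85}. As long as
tunneling is negligible, its low temperature line width is set by alloy
disorder and interface roughness, and the field changes this width by
redistributing the carriers over the disordered layers
\cite{Hong86,Bajaj93}. Ponomarev, Deych, and Lisyansky \cite{PDL} showed
that the outcome can be a narrowing of the line. They described the hole in a
square QW by a one-parameter trial function and expanded the variance of the
random exciton potential to second order in the field. The quadratic term was
found numerically to be negative below a critical width, about $1.5L_0$ for
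alloy disorder and $0.55L_0$ for interface roughness, where $L_0$ is the
width at which a second level appears. They expected this picture to be
insensitive to the form of the confinement. To our knowledge, no general
criterion for narrowing has been given since. Comparison theorems for ground
states \cite{Wang26} show that the field shifts the density in a definite
direction. The line width, however, depends on whether the density is
compressed or spread, and this has been examined only in examples, such as
the infinite well \cite{Prasad26}.

In this paper we derive such a criterion and prove that it holds at {\em all}
fields for which a bound state exists. The sign of the effect is fixed by the
way the curvature of the confining potential varies with the distance from
the center of the well. The proof starts from the replica inequalities of the
theory of ferromagnets \cite{Ginibre70,EMN76}. Its new step converts them
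into a statement about the level sets of the density.

We then turn to wells of finite depth, where the state is a resonance and the
natural question concerns weak fields. We find a class of such wells in which
the alloy contribution narrows at every width, so that the existence of a
critical width does depend on the confinement. For the square QW we replace
the variational coefficients of Ref.~\onlinecite{PDL} by exact ones. The
critical widths are unique and equal $1.50L_0$ for alloy disorder and
$0.70L_0$ for uncorrelated interfaces.

Let us adopt the model of Refs.~\onlinecite{PDL,Efros95}. The exciton wave
function is a product of a center-of-mass factor, a field independent
function $\psi({\bm\rho})$ of the relative lateral motion, and the electron
and hole ground states $\chi_{e,h}(z)$. With energies multiplied by
$2m/\hbar^2$, the hole state satisfies
\begin{equation}\label{schr}
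-\chi''+\left[V(z)-Fz\right]\chi=E\chi,\qquad F=2m|e|{\cal E}/\hbar^2\ge0,
\end{equation}
where $V$ is even. The electron obeys a similar equation with the opposite
sign of the field. We write $n=\chi^2$, $\int n\,dz=1$. The center of mass
moves in a random potential of variance $W^2=W_{alloy}^2+W_{int}^2$. The
optically excited state has zero momentum, so $W^2$ is the second central
moment of the absorption line, whatever its shape. This is the width studied
below.

Alloy fluctuations $\xi({\bf r})$ shift the carrier energies by
$\alpha_{e,h}\xi$ and have the correlator
$w(z)\delta({\bf r}-{\bf r}')$. The profile $w$ is even, bounded, and
proportional to $x(1-x)$, where $x(z)$ is the local composition. Averaging
over the internal motion gives
\begin{equation}\label{Walloy}
W_{alloy}^2=\Omega_{hh}I_{hh}+2\Omega_{eh}I_{eh}+\Omega_{ee}I_{ee},\qquad
I_{ij}=\int w\,n_in_j\,dz .
\end{equation}
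The field independent factor $\Omega_{ij}$ is $\alpha_i\alpha_j$ times the
overlap of the lateral densities of carriers $i$ and $j$ about the center of
mass. For $m_h\gg m_e$ the hole term dominates, and it is the only one kept
in Ref.~\onlinecite{PDL}. We denote $I\equiv I_{hh}$.

Consider first a nonconstant convex potential $V$, for which a true bound
state exists at $F<V'(\infty)$. We call the well {\em stiff} if $V''$ is
nondecreasing in $|z|$, and {\em soft} if $V''$ is nonincreasing in $|z|$.
Thus $|z|^\nu$ is stiff for $\nu\ge2$ and soft for $1\le\nu\le2$, and the
infinite square well is stiff. Our main result is that, for all
$0\le F<V'(\infty)$,
\begin{equation}\label{main}
\begin{array}{ll}
dI/dF\ge0 & \mbox{in a stiff well, if $w$ is nondecreasing in $|z|$},\\[3pt]
dI/dF\le0 & \mbox{in a soft well, if $w$ is nonincreasing in $|z|$}.
\end{array}
\end{equation}
Uniform disorder is admitted in both lines. In the derivation we take $V$
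smooth, since monotonicity survives the limits that produce a cusp or hard
walls. We set $\sigma=+1$ for stiff wells and $\sigma=-1$ for soft ones, and
introduce
\begin{equation}
q=-\chi'/\chi,\qquad g=\partial_F\ln\chi .
\end{equation}
Two elementary facts will be needed. First, the convex function $V-Fz-E$ is
negative on a single interval. The wave function is concave there and convex
in the two tails, so $n$ has one maximum and $q$ vanishes only at that point.
Second, differentiating Eq.~(\ref{schr}) with respect to $F$ gives
\begin{equation}\label{gprime}
n(z)g'(z)=\int_z^\infty(z'-\langle z\rangle)\,n(z')\,dz'>0,\qquad
\int gn\,dz=0,
\end{equation}
so $g$ increases with $z$.

Next we need three inequalities of the type introduced in
Refs.~\onlinecite{Ginibre70,EMN76}. We derive them in a form that covers
both signs of $\sigma$. Any function of several variables is a sum of parts
that are even or odd in each variable. Let ${\cal P}$ be the class of
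functions all of whose parts are nonnegative when all variables are
nonnegative. This class is closed under sums, products, and limits. It is
preserved by free diffusion, because the Neumann and Dirichlet heat kernels
on a half-line are positive. Suppose that a confining potential has the form
$U_0-U_1$, where $U_0$ is even in each variable and $U_1\in{\cal P}$. Then
$e^{-\tau U_0}e^{\tau U_1}\in{\cal P}$ for $\tau>0$, and by the Trotter
formula the evolution in imaginary time preserves ${\cal P}$. Starting from a
positive even function and letting $\tau\to\infty$, we conclude that the
ground state belongs to ${\cal P}$.

For one copy of Eq.~(\ref{schr}) we have $U_1=Fz$, and hence
\begin{equation}\label{one}
n(z)\ge n(-z),\qquad z\ge0 .
\end{equation}
For two copies in fields $F\pm\phi$, with small $\phi\ge0$, take
$x_{0,1}=(z_1\pm z_2)/\sqrt2$. The sum $V(z_1)+V(z_2)$ is even in $x_0$ and
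in $x_1$, and $U_1=\sqrt2(Fx_0+\phi x_1)$. The product of the two densities
therefore belongs to ${\cal P}$. So does
$\theta(|z_1|-R)-\theta(|z_2|-R)$, where $\theta(\cdot)$ is the step
function. The integral of a function in ${\cal P}$ is nonnegative, so the
probability of $|z|>R$ grows with the field:
\begin{equation}\label{two}
\int_{-R}^{R}gn\,dz\le0\qquad\mbox{for every }R .
\end{equation}

For four copies we use the orthogonal transformation
\begin{equation}
z_{1,2}=\tfrac12\left[x_0+x_1\pm(x_2-\sigma x_3)\right],\qquad
z_{3,4}=\tfrac12\left[x_0-x_1\pm(x_2+\sigma x_3)\right].
\end{equation}
The sum $\sum_iV(z_i)$ is unchanged when any two of the $x_j$ change sign.
It thus consists of a part even in all four variables and a part odd in all
four. The odd part is a third difference of $V$. For $x_j>0$ it equals
\begin{equation}
-\frac{\sigma}{2}\,x_1x_2x_3\int_0^\infty V'''(z)
\left[\varrho(z-x_0/2)-\varrho(z+x_0/2)\right]dz\le0 .
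\end{equation}
Here $\varrho$ is the convolution of the uniform distributions on
$(-x_j/2,x_j/2)$, $j=1,2,3$. The sign follows because $\varrho$ is even and
nonincreasing in $|z|$, while $\sigma V'''\ge0$ for $z>0$. Place copies 1
and 3 in the field $F+\phi$, and copies 2 and 4 in the field $F-\phi$. This
adds $2Fx_0+2\phi x_2$ to $U_1$, so the product $\Psi$ of the four ground
states belongs to ${\cal P}$. In particular
$\partial\ln\Psi/\partial x_3\ge0$ at $x_3=0$. With
$(x_0,x_1,x_2)=2(c,s,r)$ and $c,s,r\ge0$, this reads
\begin{equation}
\sigma\left[q(c+s+r;F+\phi)-q(c+s-r;F-\phi)
-q(c-s+r;F+\phi)+q(c-s-r;F-\phi)\right]\ge0 .
\end{equation}
The left side vanishes at $r=\phi=0$. Differentiating there with respect to
$r$ and to $\phi$, and using $\partial_Fq=-g'$, we obtain
\begin{equation}\label{four}
\sigma\left[q'(c+s)-q'(c-s)\right]\ge0,\qquad
\sigma\left[g'(c+s)-g'(c-s)\right]\le0,\qquad c,s\ge0 .
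\end{equation}

We now pass to the level sets of the density. For $0<t<\max n$, the set
where $n>t$ is an interval $J=(z_-,z_+)$. Write $z_\pm=c\pm s$. By
Eq.~(\ref{one}) its midpoint satisfies $c\ge0$, so Eq.~(\ref{four}) applies.
Put $\ell=-\frac12\ln t$, $q_\pm=|q(z_\pm)|$, and $g_\pm=g(z_\pm)$. Then
$dz_\pm/d\ell=\pm1/q_\pm$ and $d(q_\pm^2)/d\ell=2q'(z_\pm)$. Both $q_\pm$
vanish at the maximum of $n$, and the first inequality (\ref{four}) gives
\begin{equation}\label{slopes}
\sigma(q_+-q_-)\ge0 .
\end{equation}
Let $\bar g=(2s)^{-1}\int_Jg\,dz$. Differentiation and an integration by
parts yield
\begin{eqnarray}
2s\,\frac{d\bar g}{d\ell}&=&\frac{g_+-\bar g}{q_+}-\frac{\bar g-g_-}{q_-},
\label{gbar}\\
(g_+-\bar g)-(\bar g-g_-)&=&\frac1s\int_0^s
s'\left[g'(c+s')-g'(c-s')\right]ds' .\label{skew}
\end{eqnarray}
Both numerators in Eq.~(\ref{gbar}) are positive, since $g$ increases. For a
stiff well, Eqs.~(\ref{four}), (\ref{slopes}), and (\ref{skew}) show that
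the first fraction has the smaller numerator and the larger denominator. For
a soft well both comparisons are reversed. Hence {\em $\sigma\bar g$ is a
nondecreasing function of the level $t$}.

Put $G(t)=2s\bar g$. Since $\int G\,dt=\int gn\,dz=0$, we have
\begin{equation}
M(t)\equiv\int_Jgn\,dz=tG(t)+\int_t^{\max n}G(t')\,dt'
=\int_0^t\left[G(t)-G(t')\right]dt' .
\end{equation}
If $\sigma\bar g(t)\ge0$, then $\sigma G\ge0$ at all higher levels, and the
middle expression has the sign of $\sigma$. If $\sigma\bar g(t)<0$, then at
lower levels $\sigma\bar g$ is no larger and the interval is longer. Thus
$\sigma G(t')\le\sigma G(t)$, and the last expression has the sign of
$\sigma$. In either case
\begin{equation}\label{major}
\sigma M(t)\ge0\qquad\mbox{at every level }t .
\end{equation}

It remains to include the profile $w$. We have
\begin{equation}\label{layer}
\frac{dI}{dF}=4\int wgn^2\,dz=4\int_0^{\max n}dt\int_Jwgn\,dz .
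\end{equation}
Let $J_R=J\cap(-R,R)$. We claim that
\begin{equation}\label{JR}
\int_{J_R}gn\,dz\le\max\{0,M(t)\}.
\end{equation}
If $R\ge z_+$, then $J_R=J$ because $c\ge0$. If $J_R=(-R,R)$, the claim is
Eq.~(\ref{two}). Otherwise $J_R$ is empty or equals $(z_-,R)$. In the latter
case the integrand is nonpositive if $g(R)\le0$, and the omitted part of $J$
contributes positively if $g(R)>0$. This proves Eq.~(\ref{JR}). Together
with Eq.~(\ref{major}), it gives $\int_{J_R}gn\,dz\le0$ in a soft well and
$\int_{J\setminus J_R}gn\,dz\ge0$ in a stiff one. A profile that is
nonincreasing in $|z|$ is a superposition, with nonnegative weights, of a
constant and the steps $\theta(R-|z|)$. A nondecreasing one is built in the
same way from $\theta(|z|-R)$. Equation (\ref{layer}) now proves both lines
of Eq.~(\ref{main}).

The narrowing does not require a heavy hole. Let both carriers move in soft
wells, with $w$ nonincreasing in $|z|$. Then $I_{ee}$ does not increase
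either. The change of the hole density contributes $2\int wn_e\,gn\,dz$ to
$dI_{eh}/dF$. By the mirror image of Eq.~(\ref{one}), $wn_e$ is a
superposition of indicator functions of intervals $(y_1,y_2)$ with
$y_1+y_2\le0$. If $g(y_2)\le0$, the integral of $gn$ over such an interval
is nonpositive. If $g(y_2)>0$, it is at most the integral over $(y_1,-y_1)$,
which is nonpositive by Eq.~(\ref{two}). The change of the electron density
is treated symmetrically. When $\alpha_e\alpha_h\ge0$, all $\Omega_{ij}$ are
nonnegative, so {\em the full variance (\ref{Walloy}) is nonincreasing in the
field for any mass ratio}.

The conditions on $V$ cannot be weakened. Take $w=1$ and a smooth $V$ with
$V''>0$. Replace $V$ by $\Lambda V$, and put $F=\Lambda V'(z_0)$. As
$\Lambda\to\infty$, the ground state approaches the oscillator state centered
at $z_0$ \cite{Simon83}, and
\begin{equation}
\Lambda^{-1/4}I\to(2\pi)^{-1/2}\left[V''(z_0)/2\right]^{1/4}.
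\end{equation}
Since $z_0$ increases with $F$, the function $I(F)$ is nondecreasing for
every $\Lambda$ {\em if and only if} the well is stiff, and nonincreasing
for every $\Lambda$ if and only if it is soft. This limit also explains the
result. The field carries the hole to a place with a different curvature,
where its wave function is either compressed or spread. Equation
(\ref{main}) says that quantum fluctuations never reverse this tendency. The
narrowing can be arbitrarily strong within the model. For $V=F_c|z|$, an
Airy trial function on the half-line gives $E\le2.34(F_c-F)^{2/3}$, while
$\max n\le\|\chi'\|\le E^{1/2}$. Therefore $I$ decreases monotonically to
zero as $F\to F_c$, with no tunneling at any $F<F_c$.

In a well of finite depth the field turns the ground state into a resonance
of exponentially small width. The power law dependence on the field is then
described by the Rayleigh-Schr\"odinger series. Its coefficients can be
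defined by placing hard walls far from the well and removing them after
expanding in $F$. From now on we keep the hole terms only, and $n$, $q$, and
$g$ refer to $F=0$ when they appear in expansion coefficients. We write
$E=E_0-\epsilon F^2$, $\ln\chi=\ln\chi_0+Fg+F^2g_2$, and $I=I_0+I_2F^2$,
omitting higher orders. Here $g$ is odd and $g_2$ is even. Equation
(\ref{schr}) and the normalization give \cite{DL55}
\begin{equation}\label{DL}
ng'=\int_z^\infty z'n\,dz',\qquad
ng_2'=\int_z^\infty(g'^2-\epsilon)\,n\,dz',\qquad
\epsilon=\int g'^2n\,dz=\int zgn\,dz,
\end{equation}
together with $\int(g^2+g_2)n\,dz=0$ and
$I_2=8\int_0^\infty w(2g^2+g_2)n^2\,dz$.

These equations lead to a weak field counterpart of Eq.~(\ref{main}). {\em If
$q(z)/z$ is positive and strictly decreasing for $z>0$, and $w\not\equiv0$
is nonincreasing in $|z|$, then $I_2<0$.} Indeed, $n'=-2qn$, so $g'(z)$ is
the average of $z'/2q(z')$ over $z'>z$ with the weight $-n'$. Hence $g'$
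increases for $z>0$. It follows that $g/z$ and $g/q$ increase, and the second
equation (\ref{DL}) shows that $g_2$ increases too. The function
\begin{equation}
\Theta(z)=\int_0^zg_2\,dz'+\frac{g^2}{2q}
\end{equation}
therefore has an increasing ratio $\Theta/z$. Let
$H(R)=\int_0^Rn\Theta'\,dz$. Integration by parts and the normalization give
$H(\infty)=0$. If $\Theta(R)\ge0$, then $\Theta'>0$ beyond $R$, so $H(R)<0$.
If $\Theta(R)<0$, then $\Theta<0$ on $(0,R)$, and
$H(R)=n(R)\Theta(R)+2\int_0^Rqn\Theta\,dz<0$ again. Two more integrations by
parts give
\begin{equation}
\int_0^R(2g^2+g_2)n^2\,dz\le\int_0^Rn^2\Theta'\,dz
=n(R)H(R)+2\int_0^RqnH\,dz<0 ,
\end{equation}
and superposition over $R$ completes the proof. An example is the
P\"oschl-Teller well $V=-V_0/\cosh^2(z/L)$, a common model of a QW with
diffuse interfaces. Here $q\propto\tanh(z/L)$, so a weak field reduces the
alloy contribution at {\em every} width and depth.

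The square well combines abrupt walls, which compress the state, with flat
barriers, into which it spreads. Let $V=u^2\theta(|z|-a)$ and
$w=\theta(a-|z|)$, with $L=2a$ and $L_0=\pi/u$. We use $k^2=E_0$,
$\kappa^2=u^2-k^2$, and $b=a+1/\kappa$. The matching condition is
$\kappa=k\tan\vartheta$, where $\vartheta=ka\in(0,\pi/2)$. The quantities
\begin{equation}
\frac{L}{L_0}=\frac{2\vartheta}{\pi\cos\vartheta},\qquad
d=\tan^2\vartheta,\qquad B=\kappa b=1+\vartheta\tan\vartheta
\end{equation}
all increase with $\vartheta$, while
$B^2/d=(\vartheta+\cot\vartheta)^2$ decreases. The first equation (\ref{DL})
has the continuous solution
\begin{equation}
g=\frac{b^2-z^2}{4k}\tan kz-\frac{z}{4k^2}\quad(|z|<a),\qquad
g'=\frac{z}{2\kappa}+\frac{1}{4\kappa^2}\quad(z>a).
\end{equation}
Integrating $zgn$, with $n=b^{-1}\cos^2kz$ inside the well, we get
\begin{equation}\label{eps}
\epsilon=\frac{5}{16k^4}-\frac{b^2}{12k^2}-\frac{5}{48b\kappa^3k^2}
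+\frac{b}{4\kappa^3}+\frac{1}{16b\kappa^5}.
\end{equation}
The polarizability $2\epsilon$ of this well was calculated by the same
method in Ref.~\onlinecite{Maize10}.

The roughness contribution is \cite{PDL,Pon04}
\begin{equation}
W_{int}^2=\Omega_{int}\,u^4
\left[f_{11}n_L^2+f_{22}n_R^2-2f_{12}n_Ln_R\right].
\end{equation}
Here $n_{R,L}=n(\pm a;F)$, the matrix $f_{ij}$ describes the correlations of
the two interface heights, and $\Omega_{int}$ does not depend on the field.
Both densities follow from the energy. The balance of forces,
$\langle V'\rangle=F$, familiar from the theory of roughness scattering
\cite{Ando82}, fixes their difference. The Hellmann-Feynman theorem fixes
their sum. Thus $u^2n_{R,L}=\Pi\pm F/2$ with $\Pi=-\partial E/\partial L$,
and to all orders in the field
\begin{equation}\label{Wint}
W_{int}^2=\Omega_{int}
\left[f_-\Pi^2+(f_{22}-f_{11})\Pi F+f_+F^2/4\right],\qquad
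f_\pm=f_{11}+f_{22}\pm2f_{12}.
\end{equation}
For hard walls, the field dependence of $\Pi$ was used in
Ref.~\onlinecite{Jana11} to discuss the mobility. In that case the
probability of $|z|>R$ is asymptotically $2\Pi(a-R)^3/3$ as $R\to a$.
Equation (\ref{two}) then shows that $\Pi$ never decreases with the field,
and for $f_{11}=f_{22}$ neither does $W_{int}$.

For a finite well we differentiate Eq.~(\ref{eps}), using
$\partial k^2/\partial a=-\partial\kappa^2/\partial a=-2k^2/b$. With the
dimensionless field ${\cal F}=Fb/k^2$, we find
$\Pi=(k^2/b)(1+K{\cal F}^2/8+\dots)$, where
$K=(4k^2/b)\,\partial\epsilon/\partial a$. For $f_->0$ this gives
\begin{equation}\label{intexact}
\frac{W_{int}^2(F)}{W_{int}^2(0)}=1+\frac{f_{22}-f_{11}}{f_-}\,{\cal F}
+\frac14\left(K+\frac{f_+}{f_-}\right){\cal F}^2+O({\cal F}^3).
\end{equation}
In terms of $\beta=1/B$,
\begin{equation}\label{K}
K=\left[\frac{5d}{B^2}-\frac43-\frac{5\beta^3}{12}\right]
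-\frac{A_2}{d}\left(\frac1d-\frac{A_1}{A_2}\right),
\end{equation}
where $A_1=\frac53\beta+\beta^3-\frac5{12}\beta^4$ and
$A_2=3\beta+\beta^2+\frac54\beta^3-\frac14\beta^4$.

The quadratic term in Eq.~(\ref{intexact}) changes sign exactly once. The
square bracket in Eq.~(\ref{K}) increases with $\vartheta$, and $A_2/d$ is
positive and decreasing. The derivative of $A_1/A_2$ with respect to $\beta$
has the sign of
\[
-\tfrac53+\tfrac{11}6\beta-\tfrac32\beta^2-\tfrac56\beta^3
-\tfrac{13}{48}\beta^4<0 .
\]
Hence $A_1/A_2\le5/9$, and $1/d-A_1/A_2$ decreases with $\vartheta$. As long
as this difference is positive, $K$ increases strictly, starting from
$-\infty$. Once it is nonpositive we have $d\ge9/5$, so $\vartheta>\pi/4$.
Then $K$ exceeds the value of the square bracket at $\pi/4$, which is
$0.16>0$. The equation $K=-f_+/f_-$ thus has exactly one root for every
$f_+\ge0$. For $f_{12}=0$, substitution places it between $\vartheta=0.783$
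and $0.784$, so that
\begin{equation}
L_{cr}^{int}=0.70L_0 .
\end{equation}
The critical width decreases from $0.85L_0$ to zero as $f_+/f_-$ grows from
zero to infinity.

The linear term in Eq.~(\ref{intexact}) is responsible for the polarity
switching predicted in Ref.~\onlinecite{PDL}. The balance of forces shows
that this effect needs roughness on a short lateral scale. The electron
pushes on the interfaces with a net force equal and opposite to that of the
hole. When the correlation length far exceeds the exciton radius, both
carriers see the same interface displacements, and the terms $\pm F/2$
cancel between them. The variance is then proportional to
$f_-[\partial(E_e+E_h)/\partial L]^2$, with the energies in common units,
and is even in the field.

The alloy contribution requires the density throughout the well. We set
$\kappa=1$, so that $b=B$, $a=B-1$, and $k^2=1/d$. We also abbreviate
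$C=\cos2kz$, $S=\sin2kz$, and $T=(B^2-z^2)/4k$. Solving Eq.~(\ref{schr})
order by order for $|z|<a$ gives $B\,n(z;F)=(1+C)/2+FN_1+F^2N_2$, with
\begin{eqnarray}
N_1&=&TS-\frac{zd}{4}(1+C),\nonumber\\
N_2&=&\left(\mu+\frac{3z^2d^2}{16}\right)(1+C)-T^2C
+\frac zk\left[\frac B8+\frac1{32B}-\frac{5d}{96B}
-\frac{(B^2-z^2)d}{6}\right]S .
\end{eqnarray}
The constant $\mu$ is fixed by $u^2n_R=\Pi+F/2$, that is, by
$2u^2N_2(a)=B\,\partial\epsilon/\partial a$:
\begin{equation}
\mu=\frac{5d^3}{16}-\left(\frac{B^2}{16}+\frac5{64B}\right)d^2
+\left(\frac{5B}{48}+\frac3{32B}-\frac5{192B^2}\right)d
-\frac{3B+1}{16}-\frac5{64B}+\frac1{64B^2}.
\end{equation}
The remaining integrals are of polynomials times sines and cosines. Using
$C(a)=(1-d)/(1+d)$ and $S(a)=2kd/(1+d)$, we obtain
\begin{equation}\label{I2}
I_2=\frac2{B^2}\int_0^a\left[N_1^2+(1+C)N_2\right]dz
=\frac{P}{384B^2(1+d)^2},
\end{equation}
which is to be multiplied by $\kappa^{-5}$ in ordinary units. Here
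\begin{eqnarray}
P&=&3Bd^2(1+d)^2(8B^2-15d)+4B^2d^3-90d^3(1+d)-\sum_{j=0}^3r_jd^j,
\label{P}\\
r_3&=&174-5/B,\nonumber\\
r_2&=&104B^2+52B-87+16/B-10/B^2,\nonumber\\
r_1&=&372B^2+132B+63+57/B-24/B^2,\nonumber\\
r_0&=&18(B-1)\left[12B+4+5/B-1/B^2\right].\nonumber
\end{eqnarray}

This coefficient also has exactly one zero. The Taylor coefficients of
$1-\vartheta\cot\vartheta$ are nonnegative, so
$1-\vartheta\cot\vartheta\le4\vartheta^2/\pi^2$. The slope of $B^2$ as a
function of $d$ is therefore
\begin{equation}\label{slope}
2+\vartheta^2-(1-\vartheta\cot\vartheta)(1+\sin^2\vartheta)>2 .
\end{equation}
It follows that $B^2\ge1+2d$ and that $8B^2-15d$ increases with slope
greater than one. Also $B\le1+d$. For $d\le3$ we have $B\le1+\pi/\sqrt3$,
$4B^2<32$, and $3B(8B^2-15d)<155$. Together with $r_3\ge169$,
$r_2\ge69+208d$, $r_1\ge744d$, and $r_0\ge0$, this gives
\begin{equation}
P<d^2\left(65d^2-125d-658\right)<0,\qquad 0<d\le3 .
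\end{equation}
For $d\ge3$, where $B>2.8$, we divide Eq.~(\ref{P}) by $Bd^2(1+d)^2$ and
examine the terms as functions of $d$. The first has slope greater than $3$.
The second, $4Bd/(1+d)^2$, has slope greater than $-1$, because $B$
increases and $B\le1+d$. The subtracted term $90d/[B(1+d)]$ decreases, by
Eq.~(\ref{slope}) and $B^2/d<4\le1+d$. The other subtracted terms are
\[
\frac{r_3}{B}\,\frac{d}{(1+d)^2}\qquad\mbox{and}\qquad
\frac{r_j}{B^3}\,\frac{B^2}{d}\,\frac{d^{\,j-1}}{(1+d)^2},\quad j=0,1,2,
\]
and each of the displayed factors is positive and decreasing in this range.
The quotient thus increases with slope greater than $2$ and vanishes exactly
once. Substitution places the zero between $\vartheta=1.090$ and $1.091$, so
that
\begin{equation}
L_{cr}^{alloy}=1.50L_0 .
\end{equation}
Equation (\ref{I2}) has the limits
\begin{equation}
\frac{I_2}{I_0}\to-\frac{5}{4\kappa^6}\quad(L\ll L_0),\qquad
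\frac{I_2}{I_0}\to\frac{2\pi^2-15}{96\pi^6}\,L^6\quad(L\gg L_0).
\end{equation}
The trial function of Ref.~\onlinecite{PDL} locates the alloy critical width
accurately, but it underestimates these two limits by factors of $2.5$ and
$1.6$. In narrow wells it also gives $u^2(n_R-n_L)=2F$ instead of $F$, and
so doubles the linear term.

For a numerical illustration we take the In$_{0.18}$Ga$_{0.82}$As/GaAs
parameters of Ref.~\onlinecite{PDL}, a hole mass of $0.31m_0$ and a band
offset of $79\,$meV. They give $L_0=3.9\,$nm, and hence
$L_{cr}^{int}=2.8\,$nm for uncorrelated interfaces and
$L_{cr}^{alloy}=5.9\,$nm. (The values in nanometers quoted in that work
correspond to a smaller $L_0$, about $2.8\,$nm, which we do not recover from
these parameters.) Between the two widths the quadratic terms have opposite
signs. Graded structures offer another way to choose the sign. If the In
content $x<1/2$ falls linearly from the center of a well, the potential is
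soft and $w$ decreases with $|z|$. If the Al content $x<1/2$ rises at least
quadratically, as $|z|^\nu$ with $\nu\ge2$, the potential is stiff and $w$
increases. Provided that the carriers stay inside the graded region,
Eq.~(\ref{main}) predicts monotonic narrowing in the first case and monotonic
broadening of the hole contribution in the second.

In conclusion, we have shown that in convex wells the sign of the field
effect on the alloy line width is governed by the curvature of the
confinement, at all fields, and that the resulting criterion is sharp. For
wells of finite depth we have found a class with no critical width, and we
have solved the square well exactly through second order in the field, with a
unique critical width for each disorder mechanism. These results are exact
within the single-band model with a factorized exciton wave function and a
field independent lateral radius. Valence-band mixing and the Coulomb
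distortion of the confined states are not included. Whether the monotonicity
(\ref{main}) survives them remains an open question.

\end{document}
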